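\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newcommand{\bm}[1]{\boldsymbol{#1}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bS}{\bm{\Sigma}}
\newcommand{\nt}{n_{\mathrm T}}
\newcommand{\nr}{n_{\mathrm R}}
\newcommand{\tr}{^{\mathrm T}}
\newcommand{\hr}{^{\mathrm H}}
\newcommand{\fro}{_{\mathrm F}}
\newcommand{\Pout}{P_{\mathrm{out}}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\emph{Proof:} }
\newcommand{\done}{\hfill$\square$\vspace{3pt}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\sloppy
\title{Outage Optimality of MIMO Transceivers with Complexity and Delay
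Polynomial in the Number of Antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lattice-reduction (LR)-aided decoders achieve the optimal
diversity-multiplexing tradeoff (DMT) in polynomial time, but the SNR gap
that can be guaranteed for them is exponential in the square of the number of
transmit antennas. This work gives a transceiver for which the gap is an
arbitrarily small constant. For the quasi-static MIMO channel with any numbers
of antennas, and for any $\eps>0$, the probability of error at rate $R$ is at
most $1+\eps$ times the outage probability at rate $R+\eps$. This holds at
every SNR, at every rate, and for every input covariance. The block length is
polynomial in the numbers of antennas and in $1/\eps$, and depends on neither
the SNR nor the rate. The worst-case bit complexity is polynomial in the block
length, the rate, and the logarithm of the SNR. One code meets the bound over
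a whole class of fading laws, which includes Rayleigh, Rician and correlated
fading.

The code is diagonally layered, and its incomplete layers are filled with data
instead of being left empty. Bits that the channel erases from these layers
are recovered from a few lattice codewords by LR-aided regularized decoding.
The exponential loss of lattice reduction is thereby paid on a small fraction
of the block, and the multiplexing loss of diagonal layering disappears.
\end{abstract}

\begin{IEEEkeywords}
Outage probability, diversity-multiplexing tradeoff, lattice reduction,
D-BLAST, polarization, computational complexity, multiple-input
multiple-output (MIMO).
\end{IEEEkeywords}

\section{Introduction}

A transceiver for the slowly fading linear channel
$$
\bm y=\bH\bm x+\bm w ,
$$
where only the receiver knows $\bH$, should fail little more often than the
channel is in outage. It should do so with a delay that stays bounded as the
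signal-to-noise ratio (SNR) grows, and at a computational cost that stays
manageable as the rate and the dimension of $\bH$ grow. Any two of these three
demands can be met by known methods. The subject of this work is meeting all
three.

\subsection{Background and previous work}

For the channel with $\nt$ transmit and $\nr$ receive antennas, the usual
benchmark is the outage probability \cite{Tel}. Its exponent at high SNR is
the diversity-multiplexing tradeoff (DMT) of Zheng and Tse \cite{ZT}.

\subsubsection{Lattice codes and their decoding}

The DMT is achieved by random lattice codes \cite{GCD}, and by explicit codes
from cyclic division algebras \cite{SRS,KR,EKP}, which are approximately
universal \cite{TV}. Jald\'en and Elia \cite{JE} proved that a lattice design
keeps its maximum-likelihood diversity when it is decoded by any
constant-factor approximation to a regularized lattice decoder. The LLL
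algorithm \cite{LLL} followed by Babai's algorithm \cite{Bab} is such an
approximation, so the DMT is achievable in polynomial time.

The approximation factor is, however, exponential in the lattice dimension,
which is $2\nt^2$ for these algebraic codes. The factor is invisible in the
DMT but enters the SNR gap directly, and \cite{JE} poses the problem of
designing codes and decoders jointly so as to reduce it. The sharper analyses
in \cite{Lin,LSL} improve the constant in the exponent, and still give a gap
of $2^{\Theta(\nt^2)}$.

Smaller gaps have come at the price of solving hard lattice problems. The
LR-aided sphere decoder of \cite{SEJ} has a vanishing gap to exact lattice
decoding at a cost subexponential in the rate, with the dimension held fixed.
Precoded integer forcing \cite{OE} has a gap that depends only on $\nt$, given
a set of shortest independent vectors in dimension $2\nt^2$. The lattice codes
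of \cite{CLB} achieve the compound capacity, but no polynomial-time decoder is
known for them. The recent polynomial-time result in \cite{Pap} concerns
symbol detection in large random systems, and not coding at outage.

\subsubsection{Layered transmission}

D-BLAST \cite{Fos} with minimum mean square error (MMSE) successive
cancellation \cite{VG} turns the MIMO channel into a parallel channel with the
same mutual information, and needs no lattice search. Suitable codes for the
parallel channel are given in \cite{TV}. Hassani and Urbanke \cite{HU} applied
a similar staircase to the synthetic channels of a polar code \cite{Ari}, and
obtained efficient codes that are universal over binary-input symmetric
channels (see also \cite{SW}).

A staircase has incomplete layers at its two ends. Leaving them empty costs a
fixed \emph{fraction} of the rate. At any fixed block length the loss in bits
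therefore grows linearly with the rate, the SNR gap grows as a power of the
SNR, and the DMT is not achieved \cite{ZT,TV}.

\subsection{Principal results and outline}

To our knowledge, no polynomial-time transceiver with an SNR-independent block
length was known to have an SNR gap that is bounded, at all rates, by a
polynomial in the number of antennas. Theorem~\ref{thm:main}, in
Section~\ref{sec:opt}, gives one whose gap is $1+\eps$. Its block length is
polynomial in $\nt$, $\nr$ and $1/\eps$, and its bit complexity is polynomial
in these quantities, the rate and the logarithm of the SNR. The guarantee
compares the error probability itself with the outage probability. It is not
asymptotic, and it covers any scaling of the antenna numbers, the rate and the
SNR.

The result rests on Theorem~\ref{thm:fixed}, which is a statement about
individual channel matrices. The designer names a nominal split of the rate
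among the transmit streams. The code then decodes on every channel whose
mutual information exceeds the rate by a small constant, plus a small multiple
of the amount by which some stream falls short of its nominal share.
Lemma~\ref{lem:fading} shows that, for the right split, the channels that
violate this condition without being near outage are far less probable than
outage.

Section~\ref{sec:code} constructs the code and proves
Theorem~\ref{thm:fixed}. The construction uses diagonal layering \cite{Fos},
the polar staircase \cite{HU}, Gaussian quantile mapping \cite{AB}, and the
decoder of \cite{JE}. Two elements are new. The first is a termination of the
staircase that loses a number of bits independent of the rate. The second is a
folding of the binary digits of a symbol that makes the number of steps in the
staircase independent of the SNR. Section~\ref{sec:general} gives examples and
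states the limits of the result, and Section~\ref{sec:concl} concludes.

\subsection{Notation}

Logarithms are binary and $x^+=\max(x,0)$. Vectors and matrices are bold.
For a matrix, $\|\cdot\|$ is the spectral norm and $\|\cdot\|\fro$ the
Frobenius norm, and $\preceq$ is the positive semidefinite order. The standard
normal distribution function is $\Phi$. Constants hidden by $O(\cdot)$ are
absolute.

\section{System model}

\subsection{The generic MIMO channel}

The code is built for the real channel
\begin{equation}\label{eq:model}
\bm y_t=\bH\bm x_t+\bm w_t,\qquad t=1,\ldots,T,
\end{equation}
where $\bH\in\mathbb R^{m\times n}$ is known to the receiver and the $\bm w_t$
are independent standard Gaussian vectors. The $n$ input coordinates are
called \emph{streams}, and a channel use is called a \emph{slot}.

Let $\bH_i$ consist of the first $i$ columns of $\bH$, and put
$$
I_i=\tfrac12\log\det(\bI+\bH_i\tr\bH_i),\qquad s_i=I_i-I_{i-1},
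$$
with $I_0=0$. We call $(s_1,\ldots,s_n)$ the \emph{profile} of $\bH$. Its sum
is the mutual information $I(\bH)=I_n$. If $\bm x$ is standard Gaussian, then
given $\bm y$ and $x_{i+1},\ldots,x_n$ the symbol $x_i$ is Gaussian with
variance $4^{-s_i}$, and its mean $\hat x_i$ is the linear MMSE estimate
\cite{VG}.

\subsection{Fading and outage}

The quasi-static MIMO channel is
\begin{equation}\label{eq:complex}
\bY^c=\sqrt\rho\,\bH^c\bX^c+\bW^c ,
\end{equation}
where $\bH^c\in\mathbb C^{\nr\times\nt}$ is random,
$\bX^c\in\mathbb C^{\nt\times T}$, and $\bW^c$ has i.i.d.\
$\mathcal{CN}(0,1)$ entries. A code $\mathcal X$ has rate
$T^{-1}\log|\mathcal X|$ and, as in \cite{ZT,JE}, must satisfy
\begin{equation}\label{eq:power}
\frac1{|\mathcal X|}\sum_{\bX^c\in\mathcal X}\|\bX^c\|\fro^2\le T .
\end{equation}
Its probability of error $P_e$ is averaged over the message, the noise and the
fading. An \emph{input covariance} is a matrix $\bS\succeq\bm0$ of trace at
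most one, and the corresponding outage probability is
$$
\Pout(R,\rho,\bS)=
\PP\big(\log\det(\bI+\rho\bH^c\bS(\bH^c)\hr)<R\big).
$$

\begin{definition}
Let $\kappa\ge1$. A fading law is \emph{$\kappa$-regular} if it has a density
$p$ such that
$$
p(\bG)\le2^{\kappa}e^{-\|\bG\|\fro^2/\kappa}\quad\text{for all }\bG,
$$
and $p(\bG)\ge2^{-\kappa}$ whenever $\|\bG\|^2\le1/\kappa$.
\end{definition}

I.i.d.\ Rayleigh fading is $4\nt\nr$-regular. Other examples are given in
Section~\ref{sec:general}.

Complexity is counted in bit operations, with the receiver reading $\bH^c$ and
$\bY^c$ to polynomially many bits.

\section{Outage optimality in polynomial time}\label{sec:opt}

\subsection{The main result}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ for which the following holds. Let
$\nt,\nr\ge1$, $\kappa\ge1$ and $0<\eps\le1$, and put
$\Gamma=2\nt\nr\kappa/\eps$. There is a block length $T\le\Gamma^C$ such that,
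for every $\rho>0$, every $R>0$ and every input covariance $\bS$, some code of
length $T$ and rate in $[R,R+1]$ satisfies \eqref{eq:power} and
\begin{equation}\label{eq:main}
P_e\le(1+\eps)\,\Pout(R+\eps,\rho,\bS)
\end{equation}
under every $\kappa$-regular fading law. Its encoder and decoder use at most
$(\Gamma+R+\log(2+\rho))^C$ bit operations in the worst case.
\end{theorem}
\vspace{3pt}

The encoder and decoder are two fixed algorithms. They take as input the
parameters above and a binary \emph{seed} of polynomial length. A uniformly
drawn seed gives a code with the stated properties with probability at least
$\eps/(32\nt)$. If the seed is instead shared randomness, \eqref{eq:power} and
\eqref{eq:main} hold on average. Since $\bS$ is arbitrary, it may be the
covariance that minimizes the outage probability.

\begin{corollary}\label{cor:gap}
For $R\ge1$, Theorem~\ref{thm:main} holds with \eqref{eq:main} replaced by
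$$
P_e\le(1+\eps)\,\Pout\big(R,\rho/(1+\eps),\bS\big).
$$
In particular, the optimal DMT of the Rayleigh channel is achieved in
polynomial time, at a fixed block length, with an SNR gap of $1+\eps$ for all
$\nt$ and $\nr$.
\end{corollary}
\vspace{3pt}

\pf Let $\bm M\succeq\bm0$ have eigenvalues $\lambda_l$, and suppose that
$\det(\bI+\bm M)\ge2$. Then
\begin{align*}
\frac{\det(\bI+(1+\eps)\bm M)}{\det(\bI+\bm M)}
&\ge1+\eps\sum_l\frac{\lambda_l}{1+\lambda_l}\\
&\ge1+\eps\Big(1-\prod_l\frac1{1+\lambda_l}\Big)\ge1+\frac\eps2 .
\end{align*}
As $\log(1+\eps/2)\ge\eps/2$, this gives
$\Pout(R+\eps/2,\rho,\bS)\le\Pout(R,\rho/(1+\eps),\bS)$. Apply
Theorem~\ref{thm:main} with $\eps/2$. For the DMT take $R=r\log\rho$ and
$\bS=\bI/\nt$. \done

\subsection{A guarantee for each channel realization}

Fix a \emph{nominal profile} $(s_1^*,\ldots,s_n^*)$ with nonnegative entries
and sum $R$. The \emph{surplus} and the \emph{deficit} of a channel $\bH$ are
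$$
\gamma=I(\bH)-R,\qquad \Delta=\max_i\,(s_i^*-s_i)^+ .
$$

\begin{theorem}\label{thm:fixed}
There are absolute constants $C_0$ and $Q_0$ for which the following holds.
Let $Q\ge\max(Q_0,m,n)$ be a power of two, let $K\ge1$ be an integer, and let
$\bm s^*\in[0,K]^n$ have sum $R$. There is a code for \eqref{eq:model},
depending on a uniform seed, with these properties.
\begin{enumerate}
\item Its length $T\le Q^{C_0}$ depends only on $Q$ and $n$, and its rate lies
in $[R,R+1]$.
\item In every slot, $\EE\,\bm x_t\bm x_t\tr\preceq(1+1/Q)\bI$.
\item Encoding and decoding take at most $(QK)^{C_0}$ bit operations.
\item For every $\bH$ with
\begin{equation}\label{eq:good}
\|\bH\|\le2^K\quad\text{and}\quad\gamma\ge\frac{1+\Delta}{Q},
\end{equation}
the probability of error, averaged over the seed and the noise, is at most
$2^{-Q(1+\gamma)}$.
\end{enumerate}
\end{theorem}
\vspace{3pt}

A staircase with empty ends would have $R$ in place of $\Delta$ in
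\eqref{eq:good}. The point of the theorem is that the required surplus does
not grow with $R$ when the profile is close to the nominal one. The proof
occupies Section~\ref{sec:code}.

\subsection{Proof of Theorem~\ref{thm:main}}

We first precode. Let $\delta=\eps/(8\nt)$, and put
$$
\bS'=(1-2\delta)\bS+\frac{\delta}{\nt}\bI,\qquad \bG=\bH^c\bS'^{1/2}.
$$
Combine streams $2l-1$ and $2l$ into the $l$th complex coordinate, multiply by
$\bS'^{1/2}/\sqrt2$, and scale the output by $\sqrt2$. This turns
\eqref{eq:complex} into \eqref{eq:model}, with $n=2\nt$, $m=2\nr$, and $\bH$
the real representation of $\sqrt\rho\,\bG$. Thus
$I(\bH)=\log\det(\bI+\rho\bG\bG\hr)$. Since $\bS'\succeq(1-2\delta)\bS$ and
$\nt\log(1-2\delta)\ge-\eps/2$,
\begin{equation}\label{eq:precode}
\PP(\gamma<\eps/2)\le\Pout(R+\eps,\rho,\bS).
\end{equation}
The eigenvalues of $\bS'$ lie in $[\delta/\nt,1]$. By a change of variables,
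$\bG$ is regular with parameter $2\kappa\nt^2\nr/\delta\le\Gamma^4$. Its law
is therefore dominated by the measure
$$
d\nu=2^{\Gamma^4}e^{-\|\bG\|\fro^2/\Gamma^4}\,d\bG ,
$$
whichever $\kappa$-regular law is in force.

Next we choose the nominal profile. Let $L=(\log\rho)^+$ and
$\underline n=\min(\nt,\nr)$. Put
$$
\sigma_l^*=\min\{L,(R-(l-1)L)^+\},\qquad 2\le l\le\underline n,
$$
put $\sigma_l^*=0$ for $l>\underline n$, and let
$\sigma_1^*=R-\sum_{l\ge2}\sigma_l^*$. In words, the antennas are filled one
after another up to $\log\rho$ bits, and any excess goes to the first. Set
$s_{2l-1}^*=s_{2l}^*=\sigma_l^*/2$, and define
$$
E=\sum_{l=1}^{\underline n}w_l(L-\sigma_l^*)^+,\qquad w_l=\nt+\nr-2l+1 .
$$
Note that $E\le\nt\nr L$. The following lemma is proven in
Appendix~\ref{app:fading}.

\begin{lemma}\label{lem:fading}
There is a number $\Omega\le\Gamma^{O(1)}$, independent of $\rho$ and $R$,
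such that
\begin{align}
\PP(\gamma<\eps/2)&\ge2^{-\Omega-E},\label{eq:lower}\\
\int_{\gamma\ge0}2^{\Delta-(\nt+\nr)\gamma}\,d\nu&\le2^{\Omega-E},
\label{eq:upper}\\
\nu(\|\bG\|^2>t)&\le2^{\Omega}e^{-t/(2\Gamma^4)},\label{eq:tail}
\end{align}
where \eqref{eq:lower} holds for every $\Gamma^4$-regular law of $\bG$.
\end{lemma}
\vspace{3pt}

Apply Theorem~\ref{thm:fixed} with $K=\lceil R+L+Q\rceil$ and with $Q$ the
least power of two above $\Gamma^{C'}$, where $C'$ is a large absolute
constant. Outside the event $\gamma<\eps/2$, an error can arise in three ways.

First, we may have $\eps/2\le\gamma<(1+\Delta)/Q$. Then $\Delta>Q\gamma-1$, so
by \eqref{eq:upper} this set has $\nu$-measure at most
\begin{equation}\label{eq:t1}
2^{\Omega-E+1-(Q-\nt-\nr)\eps/2}.
\end{equation}

Second, we may have $\|\bH\|>2^K$. Then $\|\bG\|^2>2^{L+2Q}$, so by
\eqref{eq:tail} and $E\le\nt\nr L$ this set has $\nu$-measure at most
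\begin{equation}\label{eq:t2}
2^{\Omega-E-Q}.
\end{equation}

Third, the decoder may fail although \eqref{eq:good} holds. For a given seed,
let $F$ be the integral against $\nu$, over the set \eqref{eq:good}, of the
conditional probability of error. By Theorem~\ref{thm:fixed} and
\eqref{eq:upper}, $\EE F\le2^{\Omega-E-Q}$. The average energy per slot has
mean at most $(1+1/Q)(1-\delta)\le1-\delta/2$ over the seed. By Markov's
inequality, applied to this energy and to $F$, a fraction at least $\delta/4$
of the seeds satisfy both \eqref{eq:power} and
\begin{equation}\label{eq:t3}
F\le(4/\delta)\,2^{\Omega-E-Q}.
\end{equation}

For $C'$ large, each of \eqref{eq:t1}--\eqref{eq:t3} is at most
$(\eps/3)2^{-\Omega-E}$. By \eqref{eq:lower},
$P_e\le(1+\eps)\PP(\gamma<\eps/2)$, and \eqref{eq:precode} gives
\eqref{eq:main}. The choice of seed involved only $\nu$, so the same code
serves all $\kappa$-regular laws. The bounds on length and complexity follow
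from those of Theorem~\ref{thm:fixed}. \done

\subsection{A two-antenna example}

The following example, which is not used in the proofs, shows the idea.
Consider the $2\times2$ Rayleigh channel at $R=\log\rho$, where outage has
probability of order $\rho^{-1}$. The nominal profile gives $\log\rho$ bits to
the first antenna and none to the second. D-BLAST leaves the last symbol of
the first antenna empty, and loses these $\log\rho$ bits. Suppose that we fill
it with $\log\rho$ uncoded bits.

If the first antenna supports only $(1-x)\log\rho$ bits, the last $x\log\rho$
of them are lost in the noise. However, for $0\le g\le1-x$, the probability
that this happens while the surplus is at most $g\log\rho$ has exponent
$1+x-g$. It is negligible unless $g\ge x$. On the channels that matter, every
other slot thus has enough spare capacity to carry the missing bits.

The transmitter does not know $x$. It therefore repeats \emph{all} the bits of
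the symbol, in reverse order, as extra fine digits of a lattice codeword that
also carries its own data. The bits that the receiver has already read are
then the finest digits, and can be subtracted. What remains is a point of a
lattice that is denser than the original one by just the number of missing
bits, and an LR-aided decoder finds it. This decoder needs a large margin, but
the margin does not depend on $\rho$ and is spent on one codeword only.

\section{A computationally efficient transceiver}\label{sec:code}

This section proves Theorem~\ref{thm:fixed}. We describe the code with exact
real arithmetic, and treat finite precision in Section~\ref{sec:bits}.
Inequalities said to hold for large $Q$ hold for $Q\ge Q_0$, uniformly in all
other parameters.

\subsection{Three lemmas}

The first lemma describes the lattice codewords, which we call
\emph{helpers}. It is a quantitative form of LR-aided regularized decoding
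\cite{JE} for a division algebra code, and is proven in
Appendix~\ref{app:helper}. Throughout, $\mu=8Q$.

\begin{lemma}\label{lem:helper}
There are explicit real $\mu\times\mu$ matrices
$\bm E_1,\ldots,\bm E_{\mu^2}$ such that
$\bX(\bm\zeta)=\sum_l\zeta_l\bm E_l$ has $\|\bX(\bm\zeta)\|\fro\le1$ for all
$\bm\zeta\in[0,1]^{\mu^2}$, and such that the following holds. Let the first
$n$ rows of $\bX(\bm\zeta)$ be sent over $\mu$ slots of \eqref{eq:model}, with
noise matrix $\bW$. Let the receiver know each $\zeta_l$ modulo $2^{-h}$,
where $h\ge0$ is an integer. If $t\ge0$,
$$
\frac{I(\bH)}\mu-h\ge\mu^2-2+t\quad\text{and}\quad
\|\bW\|\fro\le2^{\mu^2/4+t},
$$
then the LLL and Babai algorithms, applied to the regularized lattice, recover
$\bm\zeta$.
\end{lemma}
\vspace{3pt}

The second lemma is polarization at a polynomial speed \cite{GX,HAU}. We need
it uniformly over arbitrary side information, and include a short proof in
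Appendix~\ref{app:polar}. For a bit $\beta$ with side information $Y$, let
$\pi=\PP(\beta=1|Y)$ and $Z(\beta|Y)=2\EE\sqrt{\pi(1-\pi)}$.

\begin{lemma}\label{lem:polar}
There are absolute constants $c_0>0$ and $N_0$ with the following property.
Let $N\ge N_0$ be a power of two, let $(\beta_t,Y_t)$, $t=1,\ldots,N$, be
i.i.d.\ copies of $(\beta,Y)$, and let $(v_1,\ldots,v_N)$ be the polar
transform \cite{Ari} of $(\beta_1,\ldots,\beta_N)$. At least
$N(1-H(\beta|Y)-N^{-c_0})$ indices $a$ satisfy
$$
Z(v_a\,|\,Y_1,\ldots,Y_N,v_1,\ldots,v_{a-1})\le2^{-N^{c_0}}.
$$
\end{lemma}
\vspace{3pt}

We call these indices \emph{good}. The third lemma, proven in
Appendix~\ref{app:quant}, says that the leading digits of a Gaussian symbol
carry almost all of its information.

\begin{lemma}\label{lem:quant}
Let $x$ be standard Gaussian, let $y=\sqrt{4^s-1}\,x+w$ with $w$ independent
and standard Gaussian, and let $\beta_1,\beta_2,\ldots$ be the binary digits
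of $\Phi(x)$. For $q\ge1$,
$$
I(\beta_1,\ldots,\beta_q;y)\ge s-7\cdot2^{s-q}.
$$
\end{lemma}

\subsection{Encoding}

Let $C_1$ be an integer with $c_0C_1\ge7$, and put
\begin{gather*}
D=Q^4,\qquad S=Q^{11},\qquad N=Q^{C_1},\\
M=nSN,\qquad B=M^2,\qquad J=K+2D .
\end{gather*}
Only $J$ depends on $K$. A codeword consists of a \emph{bulk} of $B$ blocks,
followed by $M(M-1)$ helpers. Each block consists of $S$ sub-blocks of $N$
slots. Thus $T=BSN+\mu M(M-1)$.

\subsubsection{Symbols}

Each bulk symbol is $x=\Phi^{-1}(u)$, where
$$
u=\sum_{j=1}^J\beta_j2^{-j}+2^{-J}u' .
$$
The number $u'$ is uniform on $(0,1)$, is independent from symbol to symbol,
and is part of the seed. We call $\beta_j$ the digit at \emph{level} $j$.

\subsubsection{Cells}

Fix a block. For stream $i$, sub-block $o\in\{1,\ldots,S\}$ and level $j$, let
$\bm v_{i,o,j}\in\mathbb F_2^N$ be the polar transform of the $N$ digits at
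that level. The \emph{class} of level $j$ in sub-block $o$ is the number
$f\in\{1,\ldots,S\}$ with $f\equiv j-o\pmod S$.

The \emph{cell} $(i,f,a)$, where $1\le a\le N$, is a string of $J$ bits. Its
$j$th bit is entry $a$ of $\bm v_{i,o,j}$, where $o$ is the one sub-block in
which level $j$ has class $f$. The $M$ cells partition the transformed bits of
the block, and so determine all of its digits. Number them $c=1,\ldots,M$,
ordering first by decreasing $i$, then by increasing $f$, and then by
increasing $a$.

\subsubsection{Layers}

Cell $c$ of block $b$ belongs to \emph{layer} $b+c$. The $B-M+1$ layers
numbered $M+1,\ldots,B+1$ are \emph{full}. Each contains one cell of every
number $c$, and these cells come from distinct blocks. All other cells are
\emph{boundary cells}. There are $M-1$ of them for each $c$.

A full layer carries
$$
k=\lceil SN(R+1/(4Q))\rceil
$$
message bits. Its $MJ$ bits are obtained by multiplying the message by a
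uniform binary $MJ\times k$ matrix $\bm A$, taken from the seed.

A boundary cell of stream $i$ contains $p_i=\lfloor s_i^*\rfloor$ uncoded
message bits, followed by zeros.

Finally, an independent uniform bit from the seed is added modulo two to every
bit of every cell. Consequently, the bulk symbols are i.i.d.\ standard
Gaussian, and are independent of the message and of $\bm A$.

\subsubsection{Helpers}

Each boundary cell has its own helper $\bX(\bm\zeta)$. The first
$$
q=\lfloor R/\mu\rfloor-\mu^2
$$
binary digits of each $\zeta_l$ are fresh message bits. The later digits
repeat the $p_i$ message bits of the cell in reverse order. The last $\mu^2$
bits of the cell become digit $q+1$ of $\zeta_1,\ldots,\zeta_{\mu^2}$, the
preceding $\mu^2$ bits become digit $q+2$, and so on. Unused digits are zero.
Hence, for every integer $e\ge0$,
\begin{equation}\label{eq:refine}
\parbox{0.8\columnwidth}{the first $(p_i-\mu^2e)^+$ message bits of the cell
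determine $\bm\zeta$ modulo $2^{-(q+e)}$.}
\end{equation}

This description applies when $R\ge\mu^3$, so that $q\ge0$. If $R<\mu^3$, the
boundary cells carry no message bits and the helper slots are silent.

\subsubsection{Rate and power}

We compare the number of message bits with $RT$. If $R\ge\mu^3$, the boundary
cells fall short by at most $(M-1)SNn\le M^2$ bits in total. Each helper
carries $\mu q\ge R-2\mu^3$ bits per slot, so the helpers fall short by at
most $2\mu^4M^2$ bits. If $R<\mu^3$, the total shortfall is at most
$2\mu^4M^2$. In either case the full layers gain at least
$$
(B-M+1)\frac{SN}{4Q}\ge\frac{M^2Q^{10}}8\ge3\mu^4M^2
$$
bits. The rate is thus at least $R$, and it is clearly at most $R+1$. Every
slot has input covariance at most $\bI$.

\subsection{Decoding}

From $\bH$ the receiver computes integers $z$ and $\bar s_i$ with
$$
\gamma+1\le z\le\gamma+3,\qquad s_i-2\le\bar s_i\le s_i ,
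$$
and sets
$$
\theta=2^{-2Qz},\qquad\tau=Qz,\qquad\delta_i=\tau2^{-\bar s_i}.
$$
It processes the layers in increasing order, and declares an error whenever a
step cannot be carried out. When it reaches cell $c$ of a block, cells
$1,\ldots,c-1$ of that block have been decoded. If the cell belongs to stream
$i$, then streams $i+1,\ldots,n$ of the block are known, and $\hat x_i$ can be
computed in every slot of the block. The receiver now tries to \emph{read} the
bits of the cell, in two ways.

\subsubsection{Direct reading}

For each symbol it computes $\hat u$ within $\delta_i/2$ of $\Phi(\hat x_i)$.
If the interval $[\hat u-\delta_i,\hat u+\delta_i]$ contains no multiple of
$2^{-j}$, it reads the first $j$ digits of the symbol from $\hat u$. Bit $j$
of the cell is read if digit $j$ has been read in all $N$ symbols of the
sub-block concerned.

\subsubsection{Soft reading}

This is used only in full layers, and only if $z\le Q^2$. Let
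$j_i=(\bar s_i-D)^+$. The \emph{window} of stream $i$ consists of the levels
$j_i+1,\ldots,j_i+2D$. These are at most $J$, because $s_i\le K+1/2$. A
sub-block is \emph{aligned} for stream $i$ if the class increases throughout
the window. All but $2D-1$ sub-blocks are aligned.

Suppose that bit $j$ of cell $(i,f,a)$ has $j$ in the window and comes from an
aligned sub-block $o$. Suppose also that the first $j_i$ digits of all symbols
in that sub-block have been read directly. Levels $j_i+1,\ldots,j-1$ have
classes below $f$, so they have already been decoded, and so have entries
$1,\ldots,a-1$ of $\bm v_{i,o,j}$. The receiver therefore has all the
conditioning variables of Lemma~\ref{lem:polar}, with
\begin{equation}\label{eq:side}
\beta=\beta_j,\qquad Y=(\hat x_i,\beta_1,\ldots,\beta_{j-1}).
\end{equation}
It computes the conditional law of the bit to within $\theta/2$, by the
successive cancellation recursion \cite{Ari}. It reads the likelier value if
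the computed probability of the other value is at most $3\theta/2$.

\subsubsection{Completing a layer}

In a full layer, each bit read is a linear equation in the $k$ message bits.
The receiver solves these equations and recomputes all cells of the layer.

For a boundary cell, let $e=\lceil z/(2\mu)\rceil$. The receiver reads the
first $(p_i-\mu^2e)^+$ bits directly. It then uses \eqref{eq:refine} and
Lemma~\ref{lem:helper}, with $h=q+e$, to decode the helper. This gives the
rest of the cell and the helper's own message bits. If $R<\mu^3$, the boundary
cells are known from the seed.

\subsection{Proof of Theorem~\ref{thm:fixed}}\label{sec:proof}

It remains to bound the probability of error and the complexity. Assume
\eqref{eq:good}, so that
\begin{equation}\label{eq:hyp}
\gamma\ge1/Q,\qquad 1\le z\le4Q\gamma,\qquad\Delta\le Qz .
\end{equation}
We evaluate every reading with the true values of the earlier cells. If none
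of the exceptional events below occurs, induction over the layers shows that
the actual receiver has these values and decodes correctly. Each exceptional
event has probability $O(\theta)$, and there are $Q^{O(1)}$ of them.

\subsubsection{Direct readings}

A given symbol has $|x_i-\hat x_i|>\tau2^{-s_i}$ with probability at most
$2e^{-\tau^2/2}\le\theta$. Exclude this event for all symbols. Since $\Phi$ is
$\frac12$-Lipschitz, we then have $|u-\hat u|\le\delta_i$, and every direct
reading is correct.

Call a symbol \emph{$j$-clear} if $u$ is at distance more than $2\delta_i$
from $2^{-j}\mathbb Z$. The first $j$ digits of a $j$-clear symbol are read.
As $u$ is uniform,
\begin{equation}\label{eq:clear}
\PP(\text{not $j$-clear})\le4\tau2^{j-\bar s_i}.
\end{equation}
For a cell, let $\Lambda$ be the largest $j\in\{0,\ldots,J\}$ such that, for
each $j'\le j$, all symbols of the sub-block supplying bit $j'$ are
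$j'$-clear. The first $\Lambda$ bits of the cell are read. Summing
\eqref{eq:clear} over the symbols and over $j'\le j$ gives
\begin{equation}\label{eq:prefix}
\PP(\Lambda<j)\le8N\tau2^{j-\bar s_i},\qquad j\le J .
\end{equation}

\subsubsection{Full layers when $z\le Q^2$}

Here $\theta\ge2^{-2Q^3}$. If $j_i>0$, then by \eqref{eq:clear} a symbol fails
to be $j_i$-clear with probability at most $4Q^32^{-D}\le\theta$. A soft
reading is made and is wrong with probability at most $2\theta$. A good index
has $Z\le2^{-Q^7}\le\theta^2$. Since $\EE\min(\pi,1-\pi)\le Z$, Markov's
inequality shows that its conditional error probability exceeds $\theta$ with
probability at most $\theta$. Exclude all these events. Then all bits at
levels up to $j_i$ are read, and so are all good window bits in aligned
sub-blocks.

We now count these bits. Apply Lemma~\ref{lem:polar} to \eqref{eq:side} at
each level of the window. By the chain rule and Lemma~\ref{lem:quant},
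\begin{align*}
\sum_{j=j_i+1}^{j_i+2D}\big(1-H(\beta_j|Y)\big)
&\ge I(\beta_1,\ldots,\beta_{j_i+2D};\hat x_i)-j_i\\
&\ge s_i-j_i-28\cdot2^{-D},
\end{align*}
where we used $s_i-j_i\le D+2$. A full layer contains one bit for each
quadruple $(i,o,j,a)$. Whether this bit is good and aligned does not depend on
the block from which it comes. The unaligned sub-blocks contain at most
$4D^2N$ window bits. Stream $i$ therefore contributes at least
$$
SN\Big(s_i-28\cdot2^{-D}-2DQ^{-7}-\frac{4D^2}S\Big)\ge SN(s_i-7Q^{-3})
$$
bits. Summing over the $n\le Q$ streams, at least $SN(R+\gamma-1/(4Q))$ bits
of the layer are read.

\subsubsection{Full layers when $z>Q^2$}

Put $r_i=\bar s_i-\log(8N\tau)$. By \eqref{eq:prefix}, a cell of stream $i$
has $\PP(\Lambda<t)\le2^{t+1-r_i}$ for all real $t\le r_i$. Hence
$$
\EE\,2^{(r_i-\Lambda)/2}\le1+\int_1^\infty2x^{-2}\,dx=3 .
$$
The variables $\Lambda_1,\ldots,\Lambda_M$ of a full layer are independent,
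because its cells lie in distinct blocks. There are $SN$ cells for each
stream, and $\sum_i\bar s_i\ge R+\gamma-2n$. Markov's inequality gives
$$
\PP\Big(\sum_c\Lambda_c<SN\big(R+\tfrac\gamma2\big)\Big)
\le2^{SN\left(\frac n2\log(288N\tau)-\frac\gamma4\right)} .
$$
Since $\gamma\ge Q^2-3$ and $\log(288N\tau)=O(\log\gamma)$, the right side is
at most $2^{-SN\gamma/8}\le\theta$ for large $Q$. Excluding this event, at
least $SN(R+\gamma/2)$ bits of the layer are read.

\subsubsection{The linear equations}

In both cases, \eqref{eq:hyp} shows that the number of bits read is at least
$$
k+SN\gamma/4-1\ge k+2Qz .
$$
The set of positions read is determined by the bulk symbols and the noise, and
so is independent of $\bm A$. A uniform binary matrix with $k$ columns and at
least $k+2Qz$ rows has a nonzero null vector with probability at most
$2^{-2Qz}=\theta$. Otherwise the equations determine the message of the layer.

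\subsubsection{Boundary cells}

Let $R\ge\mu^3$. We have $\mu^2e\ge\mu z/2=4Qz$ and
$p_i-\bar s_i\le\Delta+2\le Qz+2$. By \eqref{eq:prefix},
$$
\PP(\Lambda<p_i-\mu^2e)\le32NQz\,2^{-3Qz}\le\theta
$$
for large $Q$. Excluding this event, the receiver knows $\bm\zeta$ modulo
$2^{-h}$, where $h=q+e$. Moreover,
$$
\frac{I(\bH)}\mu-h\ge\mu^2+\frac\gamma\mu-\frac z{2\mu}-1
\ge\mu^2-2+\frac z{2\mu}.
$$
Lemma~\ref{lem:helper} therefore applies with $t=z/(2\mu)$. The helper is
decoded unless $\|\bW\|\fro^2>2^{\mu^2/2+z/\mu}$. The Chernoff bound
$\PP(\|\bW\|\fro^2>x)\le2^{m\mu/2}e^{-x/4}$ shows that this has probability at
most $\theta$.

Adding up the exceptional events, the probability of error is at most
$$
Q^{O(1)}\,2^{-2Qz}\le2^{-Qz}\le2^{-Q(1+\gamma)}
$$
for large $Q$. The next subsection completes the proof.

\subsection{Decoding complexity and finite precision}\label{sec:bits}

The transceiver performs $(QK)^{O(1)}$ polar transforms, Gaussian
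eliminations, MMSE estimates, successive cancellation recursions and LLL
reductions, each in dimension $(QK)^{O(1)}$. We check that a precision of
$P=(QK)^{C_2}$ bits suffices, for a large absolute constant $C_2$. Under
\eqref{eq:good} we have $z\le5QK$, and so $\theta\ge2^{-10Q^2K}$. The
functions $\Phi$ and $\Phi^{-1}$ can be evaluated to the required accuracy in
time polynomial in $P$.

The encoder keeps $P$ digits of each $u'$, appends a one, and computes its
outputs to $P$ bits. Except with probability $2^{-P/3}$, no $u$ lies within
$2^{-P/2}$ of $0$ or $1$. The transmitted matrix is then within $2^{-P/3}$ of
the ideal one. Since the noise is Gaussian and $\|\bH\|\le2^K$, the law of the
output changes by less than $\theta$ in total variation. The same argument
covers rounding in the precoder of Section~\ref{sec:opt}. The input covariance
remains at most $(1+1/Q)\bI$.

The receiver declares an error if an entry of $\bH$ or $\bm y_t$ exceeds
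$2^{2K+Q}$. Under \eqref{eq:good} this has probability at most $\theta$ per
slot. The matrices $\bI+\bH_i\tr\bH_i$ have eigenvalues in $[1,1+4^K]$, so
$s_i$, $\hat x_i$ and $\hat u$ are obtained with error at most $2^{-P/4}$.
This is within the tolerances of the decoder.

The probability needed for a soft reading is a ratio $A_1/(A_0+A_1)$. Here
$A_v$ is the conditional probability, given the $N$ estimates $\hat x_i$, that
the conditioning bits take their actual values and that the current bit equals
$v$. It is a sum of at most $2^N$ products of $N$ probabilities of the form
$$
\Phi\big(2^{s_i}(\Phi^{-1}(b)-\hat x_i)\big)
-\Phi\big(2^{s_i}(\Phi^{-1}(a)-\hat x_i)\big),
$$
with $a$ and $b$ multiples of $2^{-J}$. The recursion of \cite{Ari} evaluates
this sum with polynomially many additions and multiplications, and with
absolute error at most $2^{-P/5}$. The conditioning bits have at most $2^{NJ}$
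possible values, so $A_0+A_1<2^{-NJ}\theta$ with probability at most $\theta$.
Otherwise the ratio is accurate to within $\theta/2$.

Finally, the basis of the helper lattice has condition number at most
$2^{K+2}$, and the distance to be corrected is at most half the decoding
radius (Appendix~\ref{app:helper}). Rounding the basis and the target to $P$
bits therefore preserves Lemma~\ref{lem:helper}. On rational input the LLL and
Babai algorithms run in polynomial time \cite{LLL,Bab}.

These modifications add $Q^{O(1)}$ exceptional events of probability at most
$\theta$, and leave the final bound of Section~\ref{sec:proof} unchanged.
Theorem~\ref{thm:fixed} is proven. \done

\section{Examples and generalizations}\label{sec:general}

\subsection{Rician and correlated fading}

Let the entries of $\bH^c$ be jointly proper complex Gaussian. Suppose that
the mean has squared Frobenius norm at most $\chi\ge1$, and that the
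covariance has eigenvalues in $[1/\chi,\chi]$. The Gaussian density formula
shows that the law is $\kappa$-regular with $\kappa=O(\nt\nr\chi^2)$. The
block length and complexity in Theorem~\ref{thm:main} are thus polynomial in
$\chi$. For a given $\bS$, the transmitter needs to know only $\chi$, and not
the mean or the correlation.

\subsection{Other system models}

Theorem~\ref{thm:fixed} places no structure on $\bH$. It therefore applies to
the OFDM, intersymbol interference and amplify-and-forward models that
\cite{JE} writes in the form \eqref{eq:model}. Since $\Delta\le R$, the code
decodes reliably on every channel of norm at most $2^K$ with
$I(\bH)\ge R+(1+R)/Q$. The additive guarantee \eqref{eq:main} extends to any
model for which estimates such as those of Lemma~\ref{lem:fading} can be
proven.

\subsection{Limits of the result}

The exponent $C$ is large, and the construction is not proposed for practical
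use as it stands. In particular, the block length is far above the value
$\nt$ attained by division algebra codes. The code depends on a seed. It is
also not approximately universal in the sense of \cite{TV}, since a channel
far from the nominal profile needs a surplus proportional to its deficit.
Finally, nothing here improves the decoding of a \emph{given} lattice code.
The gap is removed by designing the code together with its decoder.

\section{Conclusion}\label{sec:concl}

For Rayleigh fading, and for regular fading in general, polynomial-time
decoding costs an arbitrarily small amount of rate or SNR relative to the
outage probability. This holds uniformly in the numbers of antennas, the rate
and the SNR, at a polynomial delay that depends on neither the rate nor the
SNR. Diagonal layering and lattice reduction each have a loss that the other
can remove. The first loses a fraction of the rate at the ends of the block,
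and the second loses a fixed number of bits wherever it is used. Using lattice
reduction only to repair the ends leaves a fixed loss, which a block of
polynomial length absorbs.

It remains open whether a gap polynomial in $\nt$ is achievable in polynomial
time at a delay of $O(\nt)$, or simultaneously for all channel matrices at a
delay polynomial in $\nt$.

\appendices

\section{Proof of Lemma~\ref{lem:fading}}\label{app:fading}

Write $a=\min(\nt,\nr)$, $b=\max(\nt,\nr)$ and $\kappa'=\Gamma^4$. The symbol
$\Omega$ denotes a quantity bounded by $\Gamma^{O(1)}$, which may change from
line to line. Let $\bG\hr\bG$ have unitary eigenvector matrix $\bV$ and
nonzero eigenvalues $\lambda_1\ge\cdots\ge\lambda_a$. Under Lebesgue measure
the eigenvalues have density
\begin{equation}\label{eq:wishart}
\frac{\pi^{ab}}{\prod_{l=1}^a(a-l)!\,(b-l)!}
\prod_l\lambda_l^{b-a}\prod_{l<l'}(\lambda_l-\lambda_{l'})^2
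\end{equation}
\cite{Tel}. The leading constant lies in $[2^{-\Omega},2^\Omega]$. Under
$\nu$, the matrix $\bV$ may be taken Haar distributed and independent of the
eigenvalues. Put $\alpha_l=\log(1+\rho\lambda_l)$ and
$\eta_l=\alpha_l-\sigma_l^*$ for $l\le a$, so that $\sum_l\eta_l=\gamma$.

\emph{Proof of \eqref{eq:tail}:} Bound $e^{-\|\bG\|\fro^2/\kappa'}$ by
$e^{-t/(2\kappa')}e^{-\|\bG\|\fro^2/(2\kappa')}$ and integrate.

\emph{Proof of \eqref{eq:lower}:} Let
$$
t_l=\frac{\eps}{2a\kappa'}\,4^{-l}\,2^{-(L-\sigma_l^*)^+},
$$
and consider the event that $t_l\le\lambda_l\le2t_l$ for all $l$. On it
$\|\bG\|^2\le1/\kappa'$. Also $\alpha_l<\sigma_l^*+\eps/(2a)$, so that
$\gamma<\eps/2$. Since $\sigma_l^*$ is nonincreasing,
$\lambda_l-\lambda_{l'}\ge\lambda_l/2$ for $l<l'$. By \eqref{eq:wishart} and
regularity, the event has probability at least
$2^{-\Omega}\prod_lt_l^{w_l}\ge2^{-\Omega-E}$, after enlarging $\Omega$.

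\emph{Proof of \eqref{eq:upper}:} We first bound the deficit. By circular
symmetry, $s_{2l-1}=s_{2l}=(I_{2l}-I_{2l-2})/2$, and $2^{I_{2l}}$ is the
leading $l\times l$ principal minor of $\bI+\rho\bG\hr\bG$. Let $\bV_l$ be the
leading $l\times l$ block of $\bV$. The Cauchy--Binet formula gives, for
$l\le a$,
$$
\sum_{j\le l}\alpha_j+\log|\det\bV_l|^2\le I_{2l}\le\sum_{j\le l}\alpha_j .
$$
With $\omega=\max_{l\le a}\log|\det\bV_l|^{-2}$, it follows that
$2s_{2l}\ge\alpha_l-\omega$. Hence
\begin{equation}\label{eq:def}
\Delta\le\frac\omega2+\frac12\sum_l|\eta_l| .
\end{equation}

To control $\omega$, take the QR decomposition of an $\nt\times l$ matrix with
i.i.d.\ $\mathcal{CN}(0,1)$ entries. Its top $l\times l$ block $\bm Z$ has the
law of $\bV_l\bm R$, with $\bm R$ independent of $\bV_l$. The variable
$|\det\bm Z|^2$ is a product of independent gamma variables of shapes
$1,\ldots,l$, so $\EE|\det\bm Z|^{-1}\le\pi^{l/2}$. By Jensen's inequality,
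$\EE|\det\bm R|^{-1}\ge(\EE|\det\bm R|^2)^{-1/2}\ge\nt^{-l/2}$. Thus
$\EE|\det\bV_l|^{-1}\le(\pi\nt)^{l/2}$, and $\EE\,2^{\omega/2}\le2^\Omega$. By
\eqref{eq:def} and independence, it suffices to show that
\begin{equation}\label{eq:reduced}
\int_{\gamma\ge0}2^{\frac12\sum_l|\eta_l|-(a+b)\gamma}\,d\nu\le2^{\Omega-E}.
\end{equation}

Suppose first that $R>aL$. Then $E=0$. If $\gamma\ge0$, then
$\sum_l(\alpha_l-L)\ge R-aL>0$, and so
\begin{align*}
\sum_l|\eta_l|&\le\sum_l|\alpha_l-L|+(R-aL)\\
&\le3\sum_l(\alpha_l-L)^+\le3a\log(1+\|\bG\|\fro^2).
\end{align*}
The integral of $(1+\|\bG\|\fro^2)^{3a/2}$ against $\nu$ is at most
$2^\Omega$, which gives \eqref{eq:reduced}.

Suppose now that $R\le aL$, so that $\rho=2^L>1$. By \eqref{eq:wishart}, the
eigenvalue density under $\nu$ is at most
$2^\Omega\prod_l\lambda_l^{w_l-1}e^{-\lambda_l/\kappa'}$. We have
$2^{\alpha_l-L}-1\le\lambda_l\le2^{\alpha_l-L}$ and
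$d\lambda_l/d\alpha_l\le2^{\alpha_l-L}$. Moreover
$x^{w_l+1}e^{-x/\kappa'}\le2^\Omega$ for all $x>0$. The density of
$(\alpha_1,\ldots,\alpha_a)$ is therefore at most
$2^{\Omega+\sum_lf_l(\alpha_l)}$, where
$$
f_l(\alpha)=\min\{w_l(\alpha-L),\,L-\alpha\}.
$$
Note that $\sum_lf_l(\sigma_l^*)=-E$.

Choose $k$ such that $\sigma_l^*=L$ for $l<k$ and $\sigma_l^*=0$ for $l>k$.
Then $f_k(\alpha_k)-f_k(\sigma_k^*)\le w_k\eta_k$, and for $l\ne k$,
\begin{equation}\label{eq:sharp}
f_l(\alpha_l)-f_l(\sigma_l^*)\le w_k\eta_l-2|\eta_l| .
\end{equation}
Indeed, for $l<k$ the left side equals $w_l\eta_l$ if $\eta_l\le0$, where
$w_l\ge w_k+2$. It equals $-\eta_l$ if $\eta_l>0$, where $w_k\ge1$. For $l>k$
we have $\eta_l\ge0$, and the left side is at most
$w_l\eta_l\le(w_k-2)\eta_l$.

For $\gamma\ge0$ we also have
$\sum_l|\eta_l|\le\gamma+2\sum_{l\ne k}|\eta_l|$. Summing \eqref{eq:sharp} and
using $w_k+1\le a+b$, we obtain
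$$
\sum_lf_l(\alpha_l)\le-E+(a+b)\gamma-\sum_l|\eta_l| .
$$
The left side of \eqref{eq:reduced} is thus at most
$2^{\Omega-E}\big(\int_{\mathbb R}2^{-|\eta|/2}d\eta\big)^a\le6^a2^{\Omega-E}$,
as required. \done

\section{Proof of Lemma~\ref{lem:helper}}\label{app:helper}

We use a real version of the construction in \cite{SRS,KR,EKP}. Let
$\xi=e^{2\pi i/(4\mu)}$. The field $\mathbb Q(\xi+\xi^{-1})$ is totally real
of degree $\mu$. Since $\mu$ is a power of two, its Galois group is generated
by $\sigma:\xi\mapsto\xi^3$, and the prime $3$ is inert. Its ring of integers
$\mathcal O$ has the basis $1$ and $\xi^k+\xi^{-k}$, $1\le k<\mu$.

For $x\in\mathcal O$ let
$\bm D(x)=\mathrm{diag}(x,\sigma x,\ldots,\sigma^{\mu-1}x)$. Let $\bm\Pi$ have
ones on its subdiagonal, the entry $3$ in its top right corner, and zeros
elsewhere, so that $\bm\Pi^\mu=3\bI$. Consider
$$
\bm Z=\sum_{j=0}^{\mu-1}\bm\Pi^j\bm D(x_j),\qquad x_j\in\mathcal O .
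$$
Applying $\sigma$ to the entries conjugates $\bm Z$ by $\bm\Pi$, so $\det\bm Z$
is a rational integer. If $\bm Z\ne\bm0$, we may factor out powers of $\bm\Pi$
until $x_0\notin3\mathcal O$. The remaining matrix is triangular modulo $3$,
and its determinant is congruent to the norm of $x_0$, which is nonzero modulo
$3$. Hence $|\det\bm Z|\ge1$ for every $\bm Z\ne\bm0$.

Let the $\bm E_l$ be the matrices $\mu^{-3}\bm\Pi^j\bm D(x)$, with
$0\le j<\mu$ and $x$ in the above basis. Each has Frobenius norm at most
$6\mu^{-5/2}$, which gives $\|\bX(\bm\zeta)\|\fro\le1$. Apart from the factors
$3$, they are the orthogonal columns of a cosine transform, placed on disjoint
cyclic diagonals. They thus form a basis with condition number at most
$3\sqrt2$.

Append zero columns to $\bH$ to obtain an $m\times\mu$ matrix $\tilde\bH$, and
let $\bm M$ be $\tilde\bH$ stacked on $\bI$. The regularized lattice consists
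of the matrices $\bm M\bX(2^{-h}\bm k)$ with $\bm k\in\mathbb Z^{\mu^2}$. The
matrix $\bm M$ has condition number at most $\sqrt{1+4^K}$ when
$\|\bH\|\le2^K$; in the helper's own block the condition number of the basis is
then at most $3\sqrt2\sqrt{1+4^K}$, and rescaling coordinates by the factors
$1$ and $3$ and normalizing the cosine columns brings it below $2^{K+2}$. For
$\bm k\ne\bm0$, the inequality of arithmetic and geometric means gives
\begin{align*}
\|\bm M\bX(2^{-h}\bm k)\|\fro
&\ge\det(\bm M\tr\bm M)^{\frac1{2\mu}}|\det\bX(2^{-h}\bm k)|^{\frac1\mu}\\
&\ge\mu^{-3}2^{I(\bH)/\mu-h}\ge\mu^{-3}2^{\mu^2-2+t}.
\end{align*}

Write $\bm\zeta=\bm\zeta_0+2^{-h}\bm k$, where $\bm\zeta_0$ is known. As
target, take the received matrix stacked on $\bm0$, minus
$\bm M\bX(\bm\zeta_0)$. Its distance from the lattice point indexed by $\bm k$
is
$$
\big(\|\bW\|\fro^2+\|\bX(\bm\zeta)\|\fro^2\big)^{1/2}\le2^{\mu^2/4+t+1}.
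$$
In a lattice of rank $d$ and minimum distance $d_{\min}$, Babai's nearest
plane algorithm on an LLL-reduced basis corrects every error of norm less than
$2^{-(d+1)/2}d_{\min}$ \cite{Bab}, \cite[Eq.~(15)]{LSL}. With $d=\mu^2$ and
$Q$ large, this radius exceeds $2^{\mu^2/4+t+2}$. \done

\section{Proof of Lemma~\ref{lem:polar}}\label{app:polar}

We follow the two-stage argument of \cite{AT,GX}. Let $N=2^r$. A uniformly
chosen index $a$ corresponds to $r$ independent fair choices between two
transformations \cite{Ari,Ari2}. Let $Z_k$ and $H_k$ be the parameter $Z$ and
the conditional entropy after $k$ steps. Then $\EE H_k=H(\beta|Y)$ and
$Z_k^2\le H_k$. The two transformations map $z$ to $z^+=z^2$ and to a value
$z^-$ with
$$
z\sqrt{2-z^2}\le z^-\le2z-z^2 .
$$
To see the last bounds, let $z_1,z_2$ be independent copies of
$2\sqrt{\pi(1-\pi)}$. Then $z^-=\EE(z_1^2+z_2^2-z_1^2z_2^2)^{1/2}$. The
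integrand is convex in each variable and is at most $z_1+z_2-z_1z_2$.

Let $g(z)=\sqrt{z(1-z)}$. Since $1-z\sqrt{2-z^2}\le(1-z)(1-z^2)$,
$$
g(z^+)+g(z^-)\le g(z)\Big(\sqrt{z(1+z)}+\sqrt{(2-z)(1-z^2)}\Big).
$$
The two radicands sum to $2-z^2+z^3$, which is less than $2$ on $(0,1)$. The
bracket is therefore less than $2$ on $(0,1)$, and it equals $\sqrt2$ at both
endpoints. By compactness it is at most $2^{1-\alpha}$, for an absolute
constant $0<\alpha<1$. Thus $\EE g(Z_k)\le2^{-\alpha k}$.

Put $\epsilon_k=2^{-\alpha k}$. By Markov's inequality,
$\PP(\epsilon_k<Z_k<1-\epsilon_k)=O(\sqrt{\epsilon_k})$. Since $Z_k^2\le H_k$,
we have $\PP(Z_k\ge1-\epsilon_k)\le H(\beta|Y)+2\epsilon_k$. Hence
$$
\PP(Z_k\le2^{-\alpha k})\ge1-H(\beta|Y)-O(2^{-\alpha k/2}).
$$

Now let $k'=\lfloor\alpha r/4\rfloor$ and $k=r-k'$, so that
$\alpha k\ge k'+1$ for large $r$. Each of the last $k'$ steps either doubles
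$-\log Z$ or decreases it by at most one. If $Z_k\le2^{-\alpha k}$ and there
are $p$ doublings, then $-\log Z_r\ge2^p(\alpha k-k')\ge2^p$. By Hoeffding's
inequality, $p\ge k'/4$ except with probability $e^{-k'/8}$. The lemma follows
for a sufficiently small $c_0$. \done

\section{Proof of Lemma~\ref{lem:quant}}\label{app:quant}

The digits $\beta_1,\ldots,\beta_q$ identify one of $2^q$ equiprobable
intervals containing $x$. Consider the $d$th interval from the nearer end of
the real line. We claim that the conditional variance of $x$ in it is at most
$2/d^2$. For $d=1$ this holds because a truncated standard Gaussian has
variance at most one. For $d\ge2$, the concavity of $\Phi'\circ\Phi^{-1}$
gives $\Phi'(\Phi^{-1}(u))\ge\sqrt{2/\pi}\min(u,1-u)$. The interval thus has
length at most $\sqrt{\pi/2}/(d-1)$, and the claim follows.

By the Gaussian upper bound on mutual information,
\begin{align*}
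I(x;y|\beta_1,\ldots,\beta_q)
&\le2^{-q}\sum_{d\ge1}\log\Big(1+\frac{2\cdot4^s}{d^2}\Big)\\
&\le2^{-q}\int_0^\infty\log\Big(1+\frac{2\cdot4^s}{t^2}\Big)dt\\
&=\frac{\pi\sqrt2}{\ln2}\,2^{s-q}\le7\cdot2^{s-q}.
\end{align*}
Since $I(x;y)=s$, the chain rule gives the lemma. \done

\end{document}
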